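# Closed-form uncoupling regions that remove the upper limit on the coupling strength in Chua and Rössler systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that transient uncoupling widens the range of coupling strengths $\epsilon$ for which two chaotic systems synchronize. We give coupling regions in closed form, independent of $\epsilon$ and of the invariant measure, and prove that they remove the upper end of this range. For $z$-coupled Chua's circuits, normal coupling is unstable on every orbit when $\epsilon\ge7.1$. Coupling in eight wedges instead gives a master stability function $\Lambda(\epsilon)\le L-\nu\ln(\operatorname{Re}\epsilon/56)$, where $L$ is a constant and $\nu$ is the rate of full turns around the outer equilibria. Hence $\Lambda\to-\infty$ whenever $\nu>0$, which holds for the standard double scrolls if they contain the origin. For $x$-coupled Rössler systems we uncouple where $\dot x>0>\dot y$. On any invariant set that satisfies explicit coarse bounds, every orbit is then transversally stable for $\operatorname{Re}\epsilon\ge200$. The proofs keep all three variables and also give local synchronization of the nonlinear equations.

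## 1. INTRODUCTION

Two identical chaotic systems coupled through one variable often synchronize only in a bounded interval of coupling strengths [1,2]. Schröder et al. [3] introduced transient uncoupling, in which the coupling acts only while the response lies in a chosen region. For Rössler systems and a slab-shaped region they found numerically that the upper bound disappears. Networks, mechanisms and the orientation of the slab were studied in [4–6].

Sivaganesh, Arulgnanam and Seethalakshmi [7] applied slabs to two Chua attractors and two Rössler attractors. Their computed upper limits rose from $4.59$ and $4.25$ to about $5.7$ for Chua's circuit, and from $4.56$ and $10.63$ to $26.8$ and $27.95$ for the Rössler system. These ranges remain bounded, and the stability ranges in [3,7] are numerical. The closest analytical work known to us is that of Jeter et al. [8]. It treats time-periodic switching of Rössler networks in a planar approximation that omits the $z$-perturbation.

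We prove unbounded ranges for both systems of [7], with the same coupled variables and the full variational equations. The assumptions concern only a single uncoupled oscillator.

Several ideas are borrowed. That interrupted driving can succeed where continuous driving fails goes back to [9,10]. Using an uncoupled interval to rotate the error into a contracted direction is the mechanism of on-off synchronization [8,11] and of stabilization by switched gains [12]. Annihilating the error in finitely many steps is deadbeat synchronization [13]. Our contribution is the two regions and the proofs that they work.

Section 2 describes the method and relates linear to nonlinear stability. Section 3 treats Chua's circuit and then the Rössler system.

## 2. Transient Uncoupling

The drive and the response obey

$$\dot{\mathbf x}_1=\mathbf F(\mathbf x_1),\qquad \dot{\mathbf x}_2=\mathbf F(\mathbf x_2)+\epsilon\,\chi_A(\mathbf x_2)\,\mathbf E(\mathbf x_1-\mathbf x_2).\tag{1}$$

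Here $\mathbf E$ projects on the coupled coordinate and $\chi_A$ is the indicator function of the coupling region $A$. Normal coupling is the case $A=\mathbb R^3$. The variational equation is

$$\dot e=\big[D\mathbf F(\mathbf x_1(t))-\epsilon\,\chi_A(\mathbf x_1(t))\,\mathbf E\big]e.\tag{2}$$

Let $\Phi_t(p)$ be its propagator for $\mathbf x_1(0)=p$. Let $\mu$ be an ergodic invariant probability measure of the drive, with compact support. The *master stability function* (MSF) is the $\mu$-almost sure limit

$$\Lambda(\epsilon)=\lim_{t\to\infty}t^{-1}\ln\|\Phi_t(p)\|.$$

We allow complex $\epsilon$ in (2) and write $\kappa=\operatorname{Re}\epsilon$. In a network, the transverse modes obey (2) with $\epsilon$ multiplied by a nonzero Laplacian eigenvalue [2]. These eigenvalues have positive real parts if the network has a directed spanning tree. An MSF that is negative on a right half-plane therefore gives linear stability on every such network at all large strengths.

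Because (1) is discontinuous, nonlinear stability needs an argument. Let $\Gamma$ be the union of $\partial A$ and the set where $\mathbf F$ is not smooth. The latter is $\{|x|=1\}$ for Chua's circuit and is empty for the Rössler system. A *response* is an absolutely continuous solution of (1) in which $\chi_A$ may take any value in $[0,1]$ on $\partial A$. This includes sliding motions.

**Lemma 1.** *Let $\epsilon>0$.*

*(a) Suppose $\mu(\Gamma)=0$ and $\Lambda(\epsilon)<0$. Then for $\mu$-almost every $p$, all responses starting close enough to $p$ converge exponentially to the drive.*

*(b) Let $K$ be a compact invariant set whose orbits spend zero time in $\Gamma$. Suppose $\|\Phi_t(p)\|$ decays exponentially, uniformly in $p\in K$. Then the conclusion of (a) holds for every $p\in K$, with a neighbourhood size and a rate independent of $p$.*

*Proof.* While $|e|\le1$, the exact error $e=\mathbf x_2-\mathbf x_1$ solves a linear equation whose matrix is a mean-value Jacobian minus the coupling term. Let $R$ bound the norms of this matrix and of the matrix in (2). While $|e|\le r\le 1$, the two matrices differ by at most $d_r(\mathbf x_1(t))$, where

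$$d_r(p)=2R\,\mathbf 1\{\operatorname{dist}(p,\Gamma)\le r\}+\mathrm{const}\cdot r .$$

If $|e(0)|\le re^{-RT}$, variation of constants gives

$$|e(T)|\le g_r(p)|e(0)|,\qquad g_r(p)=\|\Phi_T(p)\|+e^{RT}\int_0^Td_r(\mathbf x_1(t))\,dt.$$

(a) By the subadditive ergodic theorem, $\int\ln\|\Phi_T\|\,d\mu<0$ for all large $T$. Choose such a $T$ for which the time-$T$ map is ergodic; only countably many $T$ fail this [14]. The integral in $g_r$ tends to zero almost everywhere as $r\downarrow0$. By bounded convergence, $\int\ln g_r\,d\mu<0$ for small $r$. By Birkhoff's theorem, the product of the first $j$ values of $g_r$ along the orbit is at most $M(p)\varrho^{\,j}$, with $\varrho<1$ and $M(p)\ge1$. If $|e(0)|\le re^{-RT}/M(p)$, the one-step estimate can therefore be iterated indefinitely.

(b) Choose $T$ with $\|\Phi_T\|\le1/2$ on $K$. The integral in $g_r$ is upper semicontinuous in $p$ and decreases to zero as $r\downarrow0$. Dini's theorem gives $g_r\le3/4$ on $K$ for small $r$, and we iterate. ∎

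## 3. Results and Discussion

### 3.1 Chua's circuit system

The circuit [15] is

$$\dot x=\alpha(y-h(x)),\qquad \dot y=x-y+z,\qquad \dot z=-\beta y,\tag{3}$$

where $h$ is continuous and odd, with slope $1+a$ for $|x|<1$ and $1+b$ for $|x|>1$. As in [7], we take $\alpha=10$, $\beta=14.87$, $b=-0.68$ and couple through $z$. We allow any $a<-1$; the values in [7] are $-1.27$ and $-1.55$. The equilibria are the origin and $P_\pm=\pm(x_*,0,-x_*)$, where $x_*=(b-a)/(1+b)>1$.

Divide the first and third components of the error by $\sqrt\alpha$ and $\sqrt\beta$. Then (2) becomes

$$\dot e=\begin{pmatrix}-n&\sqrt\alpha&0\\ \sqrt\alpha&-1&\sqrt\beta\\ 0&-\sqrt\beta&-\epsilon\chi_A\end{pmatrix}e,\qquad n=\alpha h'(x)\le3.2.\tag{4}$$

We first show that normal coupling fails at large strengths.

**Proposition 2.** *For $A=\mathbb R^3$ and real $\epsilon\ge7.1$, every $\mu$ has $\Lambda(\epsilon)\ge1.06-7.44/\epsilon>0$.*

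*Proof.* Put $Q=2e_1e_2-e_3^2$ and $s^2=e_1^2+e_2^2\ge Q$. While $Q>0$ we have $0<e_1e_2\le s^2/2$, so

$$\tfrac12\dot Q=\sqrt\alpha\,s^2-(n+1)e_1e_2+\sqrt\beta\,(e_1+e_2)e_3+\epsilon e_3^2\ \ge\ \Big(\sqrt\alpha-2.1-\frac{\beta}{2\epsilon}\Big)s^2 .$$

Hence a solution starting with $Q>0$ satisfies $\dot Q\ge2(1.06-7.44/\epsilon)Q$ for all time. Finally, $Q\le|e|^2$. ∎

**The switching times.** Let $J$ be the matrix in (4) for $|x|>1$ and $\epsilon=0$, and let $B$ be its upper left $2\times2$ block. The characteristic polynomial of $J$ is $s^3+4.2s^2+8.07s+47.584$. Its roots are $-\gamma$ and $\sigma\pm i\omega$, where

$$\gamma\approx4.6597,\qquad \sigma\approx0.2298,\qquad \omega\approx3.1873.$$

Fix $\delta=0.04$. As $\kappa\to\infty$, the propagator over a coupled interval of length $\delta$ tends to $D=e^{B\delta}\oplus0$. We show that four such intervals, suitably spaced, annihilate every error.

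**Lemma 3.** *Let $f(t)=e^{-Jt}(0,0,1)^{\mathsf T}$, and let $t_0$ be the first positive zero of $f_3$. Put*

$$v=(-f_2(t_0),f_1(t_0))^{\mathsf T},\qquad u=e^{B\delta}v.$$

*Let $M(t)$ be the upper left $2\times2$ block of $e^{Jt}$, and let $t_1$ be the first positive zero of $H(t)=u^{\mathsf T}M(t)u$. Both zeros exist, $t_0<\pi/(2\sqrt\beta)$, $t_1<\pi/\omega$, and*

$$D\,e^{Jt_0}\,D\,e^{Jt_1}\,D\,e^{Jt_0}\,D=0.\tag{5}$$

*Proof.* With $\tilde f_2=-f_2$ we have

$$\dot f_1=3.2f_1+\sqrt\alpha\tilde f_2,\qquad \dot{\tilde f}_2=\sqrt\alpha f_1+\tilde f_2+\sqrt\beta f_3,\qquad \dot f_3=-\sqrt\beta\tilde f_2 .$$

As long as $f_3>0$, both $f_1$ and $\tilde f_2$ are positive and increasing for $t>0$, and hence $\ddot f_3<-\beta f_3$. Sturm comparison with $\cos\sqrt\beta t$ gives $t_0<\pi/(2\sqrt\beta)$. The vector $v$ has positive entries. So does $u$, because the off-diagonal entries of $B$ are positive.

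Let $S=\operatorname{diag}(1,1,-1)$. Since $SJ$ is symmetric, so are $Se^{Jt}$ and $M(t)$. The identity $e^{Jt_0}f(t_0)=(0,0,1)^{\mathsf T}$ shows that $M(t_0)$ annihilates $(f_1(t_0),f_2(t_0))^{\mathsf T}$. Therefore $M(t_0)$ is a multiple of $vv^{\mathsf T}$. The product in (5) thus contains the scalar factor $v^{\mathsf T}e^{B\delta}M(t_1)e^{B\delta}v=H(t_1)$.

It remains to find a zero of $H$. Write

$$H(t)=H_0e^{-\gamma t}+e^{\sigma t}(H_1\cos\omega t+H_2\sin\omega t),\qquad H_0+H_1=|u|^2 .$$

The right eigenvector for $-\gamma$ is $r=(1,-q,-q\sqrt\beta/\gamma)^{\mathsf T}$, where $q=(\gamma-3.2)/\sqrt\alpha\approx0.4616$. The left eigenvector is $Sr$. Hence

$$H_0=\frac{(u_1-qu_2)^2}{r^{\mathsf T}Sr},\qquad r^{\mathsf T}Sr=1+q^2(1-\beta/\gamma^2)>1.06 .$$

Positivity of $u$ gives $(u_1-qu_2)^2\le|u|^2$. So $0\le H_0<0.95|u|^2$ and $H_1>0.05|u|^2$. Since $e^{-\gamma\pi/\omega}<0.011$,

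$$H(\pi/\omega)=H_0e^{-\gamma\pi/\omega}-H_1e^{\sigma\pi/\omega}<0<H(0).\qquad∎$$

**The region.** In $x>1$ the flow is linear in deviations from $P_+$. Put $X=x-x_*$ and define

$$C=\frac{\ddot X-2\sigma\dot X+(\sigma^2+\omega^2)X}{(\gamma+\sigma)^2+\omega^2},\qquad W=(X-C)+i\,\frac{\sigma(X-C)-\dot X-\gamma C}{\omega}.\tag{6}$$

By (3), these are affine functions of $(x,y,z)$. They satisfy

$$X=C+\operatorname{Re}W,\qquad \dot C=-\gamma C,\qquad \dot W=(\sigma+i\omega)W.$$

Take $\arg W\in[-\pi/2,3\pi/2)$. Then $\vartheta=(\arg W+\pi/2)/\omega$ is an exact clock: it advances at unit rate modulo $2\pi/\omega$.

Let $I$ consist of four intervals of length $\delta$, the first starting at $0$, separated by gaps $t_0,t_1,t_0$. This schedule fits into one revolution, because

$$2t_0+t_1+4\delta<\pi/\sqrt\beta+\pi/\omega+0.16<2\pi/\omega.$$

The coupling region is the union of eight wedges

$$A=A_+\cup(-A_+),\qquad A_+=\{x>1,\ W\ne0,\ \vartheta\in I\}.\tag{7}$$

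Changing $a$ only translates the axis of the wedges.

A *full turn* is an orbit segment in $x>1$ along which $\vartheta$ runs from $0$ to $2\pi/\omega$, or the mirror image of such a segment. Let $\nu$ be the $\mu$-almost sure number of full turns per unit time. Let $\ell(x)$ be the larger eigenvalue of the upper left block in (4), and put $L=\int\ell\,d\mu$. We have $0<\ell<1.25$ for $|x|>1$. For $|x|<1$ we have $\ell<4.52$ if $a=-1.27$, and $\ell<6.79$ if $a=-1.55$.

**Theorem 4.** *For the region (7), every $a<-1$, every $\mu$ and every $\epsilon$ with $\kappa=\operatorname{Re}\epsilon>0$,*

$$\Lambda(\epsilon)\le L-\nu\ln(\kappa/56).\tag{8}$$

*If $\nu>0$, then $\Lambda<0$ on the half-plane $\kappa>56e^{L/\nu}$, and $\Lambda\to-\infty$ as $\kappa\to\infty$. For real $\epsilon$ in this half-plane, the conclusion of Lemma 1(a) holds.*

*Proof.* The Hermitian part of the matrix in (4) has largest eigenvalue $\ell$. After multiplying solutions by $\exp(-\int_0^t\ell)$, all propagators have norm at most one. We work with these rescaled solutions.

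Consider one coupled interval of a full turn, starting from a unit vector. The third equation gives $|e_3(t)|\le e^{-\kappa t}+\sqrt\beta/\kappa$. Using $e^{-\kappa\delta}\le1/(\mathrm e\,\kappa\delta)$, we get

$$|e_3(\delta)|\le\frac{13.06}{\kappa},\qquad \sqrt\beta\int_0^\delta|e_3|\,dt\le\frac{\sqrt\beta\,(1+\sqrt\beta\,\delta)}{\kappa}\le\frac{4.46}{\kappa}.$$

By variation of constants, the second quantity bounds the effect of $e_3$ on $(e_1,e_2)$. The rescaled propagator therefore differs from $e^{-\ell\delta}D$ by at most $14/\kappa$ in norm.

Replace the four coupled propagators of a full turn by their limits, one at a time. All other factors have norm at most one, and the limiting product vanishes by (5). So the rescaled propagator of a full turn has norm at most $56/\kappa$. Multiplying over all full turns and applying the ergodic theorem gives (8).

To apply Lemma 1(a), we check that $\mu(\Gamma)=0$ when $\nu>0$.

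- Orbits cross the half-planes $\vartheta=\text{const}$ transversally.
- Points of $\{x>1,\ W=0\}$ converge to $P_+$, so this set is null.
- Suppose an orbit had $x=1$ on a set of times of positive measure. Almost everywhere on that set, $\dot x=0$ and $y=h(1)$. Differentiating again gives $\dot y=0$ and then $\dot z=0$, so $y=0$. This contradicts $h(1)=1+a\ne0$.

The half-space $x\le-1$ is symmetric. ∎

The condition $\nu>0$ has simple geometric sufficient conditions. Put $d=x_*-1$ and

$$\Sigma=\{x>1,\ \vartheta=0,\ 0<|W|<0.7d\}.$$

**Proposition 5.** *Suppose $\mu$ is not concentrated at an equilibrium. Then $\nu>0$ in each of the following cases:*

1. *the support of $\mu$ meets $\Sigma$ or $-\Sigma$;*
2. *the support contains $P_+$ or $P_-$;*
3. *the support contains the origin, and $a=-1.27$ or $a=-1.55$.*

*Proof.* At a point of $\Sigma$ we have $\operatorname{Re}W=0$, so $C=X>-d$. The linear flow from this point is

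$$X(t)=Ce^{-\gamma t}+|W|e^{\sigma t}\sin\omega t .$$

For $t\le\pi/\omega$ this exceeds $-d$. For $\pi/\omega\le t\le2\pi/\omega$, the first term exceeds $-0.011d$. In the second term put $s=\omega t-3\pi/2$ and use $\cos s\le e^{-s^2/2}$. That term is then at least

$$-|W|\exp\Big(\frac{3\pi\sigma}{2\omega}+\frac{\sigma^2}{2\omega^2}\Big)>-1.41|W|>-0.987d.$$

Hence $X>-d$ throughout, which means $x>1$. Every crossing of $\Sigma$ thus starts a full turn, and it suffices to find a set of positive measure whose orbits cross $\pm\Sigma$.

In case 1, a neighbourhood of the given point is such a set. In case 2, almost every point near $P_+$ has $W\ne0$, and reaches $\Sigma$ within one revolution.

In case 3, the origin has one positive eigenvalue $\lambda$ and a two-dimensional stable manifold, which is $\mu$-null. Almost every point near the origin therefore follows a branch of the unstable manifold. The right branch reaches $x=1$ with

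$$X=-d,\qquad \dot X=\lambda,\qquad \ddot X=\lambda\big(\lambda-\alpha(b-a)\big).$$

Here $\lambda$ solves $s^3+(n+1)s^2+(n+\beta-\alpha)s+n\beta=0$ with $n=\alpha(1+a)$. Formula (6) gives the following rounded values.

| $a$ | $d$ | $\lambda$ | $C$ | $W$ | $\lvert W\rvert/d$ on reaching $\vartheta=0$ |
|---|---|---|---|---|---|
| $-1.27$ | $0.844$ | $3.848$ | $-0.537$ | $-0.307-0.445i$ | $0.669$ |
| $-1.55$ | $1.719$ | $6.520$ | $-1.020$ | $-0.698-0.604i$ | $0.572$ |

Until $\arg W$ reaches $-\pi/2$, we have $\dot X=-\gamma C+\sigma\operatorname{Re}W-\omega\operatorname{Im}W>0$, so the branch stays in $x>1$. By the last column it crosses $\Sigma$, and so do nearby orbits. ∎

Case 3 is the usual picture of a double scroll, whose orbits pass arbitrarily close to the origin; see [16] for the smooth circuit. We do not prove that the attractors simulated in [7] have this property. The inequality (8) itself needs no assumption on the attractor.

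Equilibria must be excluded for any choice of region. At an equilibrium $\chi_A$ is constant. If it equals $0$ the equilibrium is unstable, and if it equals $1$ Proposition 2 applies. So for $\epsilon\ge7.1$, no region stabilizes every orbit of an attractor that contains an equilibrium.

### 3.2 Rössler system

The Rössler system [17] is

$$\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b+z(x-c).\tag{9}$$

We couple through $x$ and assume $0<a,b\le0.2$ and $c\ge5$. This covers both parameter sets of [7], namely $(0.2,0.2,5.7)$ and $(0.1,0.1,14)$. For $e=(\xi,\eta,\zeta)$, equation (2) reads

$$\dot\xi=-\eta-\zeta-\epsilon\chi_A\xi,\qquad \dot\eta=\xi+a\eta,\qquad \dot\zeta=z\xi-(c-x)\zeta .\tag{10}$$

Strong normal coupling suppresses $\xi$ and leaves $\eta$ growing at rate $a$. To remove $\eta$, we uncouple where $x$ rises and $y$ falls:

$$U=\{\dot x>0>\dot y\}=\{y+z<0,\ x+ay<0\},\qquad A=\mathbb R^3\setminus U.\tag{11}$$

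The reason for this choice is that the velocity $(\dot x,\dot y,\dot z)$ solves (10) exactly inside $U$. It enters $U$ pointing almost along the $\eta$-axis, and leaves with $\eta$-component zero.

Let $K\subset\{z>0,\ x\ge c-40\}$ be a compact invariant set with the following two properties.

- **(R1)** On $K\cap\overline U$ we have $z\le2b/c$, $x\le c/2$ and $x^2+y^2\ge4$.
- **(R2)** Each visit of an orbit of $K$ to $A$ lasts between $1$ and $6$ time units, and $\int z\,dt\le30$ over the visit.

These conditions describe a spiral-type attractor. It has a central hole, its $z$-spikes occur outside $U$, and a revolution takes roughly $2\pi$. The spikes need not be small.

**Theorem 6.** *Assume (R1) and (R2), and let $A$ be given by (11). For every $\epsilon$ with $\kappa=\operatorname{Re}\epsilon\ge200$ there is a constant $M$ such that*

$$\|\Phi_t(p)\|\le Me^{-0.017t}\qquad\text{for all }p\in K,\ t\ge0.$$

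*In particular, $\Lambda(\epsilon)\le-0.017$ for every ergodic measure on $K$. For real $\epsilon\ge200$, the conclusion of Lemma 1(b) holds.*

*Proof. Step 1: passage of the drive through $U$.* On $K\cap\overline U$ we have $z\le0.08$, $y<0$ and $x\le a|y|$.

On the face $\dot x=0$ we have $y=-z$. Hence $x\le-1.99$, $\dot y\le x$ and $\dot z\le b$, which gives $\ddot x=-\dot y-\dot z>0$. On the face $\dot y=0$ we have $|y|\ge1.96$, so $\ddot y=|y|-z>0$. Orbits therefore enter through the first face and leave through the second, transversally.

Put $\Omega=\sqrt{1-a^2/4}>0.9949$ and $V=x+ay/2+i\Omega y$. Then $\dot V=(a/2+i\Omega)V-z$ and $|V|^2\ge0.9(x^2+y^2)$. In $K\cap\overline U$ it follows that

$$\frac{d}{dt}\arg V=\Omega\Big(1+\frac{zy}{|V|^2}\Big)\in[0.95,1].$$

At entry, $\arg V\in(-\pi,-\pi+0.041)$. At exit, $\arg V=-\pi/2+\arcsin(a/2)$. A passage therefore lasts between $1.52$ and $1.76$ time units.

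*Step 2: the error in $U$.* Put $w=\zeta/z$. Along every orbit of $K$,

$$\dot w=\xi-(b/z)w.\tag{12}$$

Let $\rho=(|\xi+a\eta/2|^2+\Omega^2|\eta|^2)^{1/2}$. Then $|\xi|,|\eta|\le\rho/\Omega$ and $\rho\le|\xi|+|\eta|$. In $U$, equation (10) and (R1) give

$$\dot\rho\le0.1\rho+|\zeta|,\qquad \frac{d}{dt}|\zeta|\le0.08|\xi|-2.5|\zeta|.$$

So $\rho+0.4|\zeta|$ grows at rate at most $0.1322$. Let subscript $0$ denote values at entry. Since $e^{0.1322\cdot1.76}/\Omega<1.27$, every solution satisfies

$$|\xi|,\ |\eta|\le1.27\,(|\xi_0|+|\eta_0|+0.4|\zeta_0|)\tag{13}$$

throughout the passage.

At entry the velocity is $(0,\dot y,\dot z)$, with $|\dot z|\le b(1+2|x|/c)$ and $|\dot y|\ge|x|\ge1.99$. Hence $|\dot z/\dot y|\le0.181$. Subtract from a given solution $\eta_0/\dot y$ times the velocity solution. This leaves $\eta$ at exit unchanged, and replaces the initial value by $(\xi_0,0,\zeta_0-\eta_0\dot z/\dot y)$. Let subscript $1$ denote values at exit. Applying (13) and $|\zeta_0|\le0.08|w_0|$ gives

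$$|\eta_1|\le1.27\,(|\xi_0|+0.073|\eta_0|+0.032|w_0|).\tag{14}$$

Now use the norm $N=\max(100|\xi|,\ |\eta|,\ 1.25|w|)$, and suppose $N\le1$ at entry. By (13), $|\xi|\le1.32$ throughout the passage. By (14), and by (12) with $b/z\ge2.5$,

$$|\xi_1|\le1.32,\qquad |\eta_1|\le0.138,\qquad |w_1|\le0.8e^{-3.8}+1.32/2.5\le0.55 .$$

*Step 3: the error in $A$.* Let the following visit to $A$ be $[0,T]$, and put $m=\int_0^T|\xi|\,dt$. By (10) and (12),

$$|\eta(t)|\le e^{at}(0.138+m),\qquad |w(t)|\le0.55+m.$$

Also,

$$\frac{d}{dt}|\xi|\le-\kappa|\xi|+|\eta|+z|w|.\tag{15}$$

Integrate (15), using (R2) and $\int_0^6e^{0.2t}dt<11.61$:

$$\kappa m\le1.32+11.61(0.138+m)+30(0.55+m).$$

For $\kappa\ge200$ this gives $m\le0.123$. Hence, throughout the visit,

$$|\eta|\le e^{1.2}\cdot0.261<0.87,\qquad |w|\le0.673<0.87\cdot0.8 .$$

Since $\dot z\ge-40z$ and $z(T)\le0.08$, we have $z(T-s)\le0.08e^{40s}$. With $T\ge1$, inequality (15) then gives

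$$|\xi(T)|\le1.32e^{-\kappa}+\frac{0.87}{\kappa}+\frac{0.08\cdot0.673}{\kappa-40}<0.005 .$$

Thus $N\le0.87$ at the next entry into $U$.

*Step 4: conclusion.* Each cycle lasts at most $7.76$ time units, and $\ln(0.87)/7.76<-0.017$. On $K$, the coordinate $z$ is bounded above and away from zero, so $N$ is uniformly equivalent to the Euclidean norm. Growth within one cycle is uniformly bounded. This proves the estimate. By Step 1, orbits spend zero time on $\partial A$, so Lemma 1(b) applies. ∎

Theorem 6 covers every orbit of $K$, including all its unstable periodic orbits. It therefore excludes bubbling, the intermittent loss of synchrony near transversally unstable orbits. A negative MSF along one typical trajectory cannot exclude this.

Conditions (R1) and (R2) were chosen as loose bounds on the familiar phase portraits for the two parameter sets of [7]. They remain hypotheses here, since we have not verified them rigorously for those attractors.

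## 4. Conclusion

Under explicit conditions on a single uncoupled oscillator, transient uncoupling removes the upper limit on the coupling strength for both systems studied in [7].

For Chua's circuit, normal coupling fails on every orbit for $\epsilon\ge7.1$. The wedges (7), active for about 8% of a full turn, send the MSF to $-\infty$ at least logarithmically whenever full turns occur at a positive rate. For the Rössler system, uncoupling between two nullclines stabilizes every orbit of a spiral-type invariant set for all $\operatorname{Re}\epsilon\ge200$. Both results hold on a complex half-plane, so they give linear stability on every network with a directed spanning tree at sufficiently strong coupling.

The thresholds are sufficient conditions, and we have not optimized them. The threshold for Chua's circuit is very large, because growth is bounded by its worst instantaneous rate. Both lie above the bounded windows computed in [7]. Lowering them, and proving the unbounded range seen in [3] for the slab itself, remain open.

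## References

[1] L. M. Pecora, T. L. Carroll, Phys. Rev. Lett. 64 (1990) 821.

[2] L. M. Pecora, T. L. Carroll, Phys. Rev. Lett. 80 (1998) 2109.

[3] M. Schröder, M. Mannattil, D. Dutta, S. Chakraborty, M. Timme, Phys. Rev. Lett. 115 (2015) 054101.

[4] M. Schröder, S. Chakraborty, D. Witthaut, J. Nagler, M. Timme, Sci. Rep. 6 (2016) 37142.

[5] A. Ghosh, P. Godara, S. Chakraborty, Chaos 28 (2018) 053112.

[6] G. Sivaganesh, B. D. Sharmila, A. Arulgnanam, arXiv:1908.09490.

[7] G. Sivaganesh, A. Arulgnanam, A. N. Seethalakshmi, arXiv:1811.05091; Chaos Solitons Fractals 123 (2019) 217. Numerical values are quoted from the arXiv version.

[8] R. Jeter, A. Boateng, M. Porfiri, I. Belykh, Rate-selective synchronization in switching networks: when timing meets structure, arXiv:2611.03355.

[9] R. E. Amritkar, N. Gupte, Phys. Rev. E 47 (1993) 3889.

[10] T. Stojanovski, L. Kocarev, U. Parlitz, Phys. Rev. E 54 (1996) 2128.

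[11] L. Chen, C. Qiu, H. B. Huang, Phys. Rev. E 79 (2009) 045101.

[12] G. A. Leonov, St. Petersburg Math. J. 13 (2002) 613.

[13] S. E. Tuna, Geometry of deadbeat synchronization, arXiv:1207.2981.

[14] C. Pugh, M. Shub, Compositio Math. 23 (1971) 115.

[15] T. Matsumoto, L. O. Chua, M. Komuro, IEEE Trans. Circuits Syst. 32 (1985) 797.

[16] Z. Galias, W. Tucker, On the existence of the double scroll attractor for the Chua's circuit with a smooth nonlinearity, Proc. IEEE ISCAS (2018).

[17] O. E. Rössler, Phys. Lett. A 57 (1976) 397.
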